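\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\caL}{\mathcal{L}}

\begin{document}
\title[Entire Solutions on the Half Line]{A Short Construction of Entire Solutions
of the Fisher-KPP Equation on the Half Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lou, Lu and Morita found two types of entire solutions of the Fisher-KPP equation
$u_t=u_{xx}+f(u)$ on $[0,\infty)$ with $u(0,t)=0$. We prove both of their theorems, under the same
hypotheses, with a single monotone limit. (1) Starting from a traveling wave of speed
$c\geq 2\sqrt{f'(0)}$, the limit is a solution of the first type; the critical speed needs no separate treatment.
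(2) Starting from $\min\{1,xe^{f'(0)t}\}$, the limit is a concave solution of the second type.
Its value $1$ at $x=\infty$, which was the main difficulty, follows from a lower barrier that is a quadratic polynomial in $x$.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the equation
\begin{equation}\label{eq}
u_t=u_{xx}+f(u),
\end{equation}
in which $f\in C^1([0,1])$ satisfies the Fisher-KPP conditions
\begin{equation}\label{KPP}
f(0)=f(1)=0,\quad f'(1)<0<r:=f'(0),\quad f>0 \mbox{ and } f'\leq r \mbox{ in } (0,1).
\end{equation}
Each speed $c\geq c_0:=2\sqrt r$ carries a traveling wave $\phi^c(x+ct)$, whose profile increases from $0$ to $1$
(cf.\ \cite{AW,KPP}). These waves are the simplest \emph{entire solutions}, meaning solutions that exist for every $t\in\R$.
In the whole space, Hamel and Nadirashvili \cite{HN1,HN2} produced large families of further entire solutions by mixing waves.
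Zlato\v s \cite{Z} built entire solutions from those of the linearized equation, and a proof of the classification
conjectured in \cite{HN2} appears in the recent preprint of Guo, Wang and Zhou \cite{GWZ}.
For steady states and traveling waves in a half-space we refer to \cite{BG,BGKM}.

The subject of this note is the Dirichlet problem
\begin{equation}\label{p}
\left\{
\begin{array}{ll}
u_t=u_{xx}+f(u), & x>0,\\
u(0,t)=0.
\end{array}
\right.
\end{equation}
It has a stationary solution $V(x)$ that increases from $V(0)=0$ to $V(\infty)=1$.
Lou, Lu and Morita \cite{LLM} discovered two types of entire solutions of \eqref{p} that tend to $V$ as $t\to\infty$,
and we give a shorter proof of their two theorems. A solution of the first type looks like a traveling wave in the distant past.

\begin{thm}[{\cite[Theorem 1.1]{LLM}}]\label{thm:I}
Let \eqref{KPP} hold, and let $c\geq c_0$ and $\theta\in\R$. There is an entire solution $\U^c$ of \eqref{p} such that
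$\U^c_x(x,t)>0$ and $\U^c(\infty,t)=1$ for all $x>0$, $t\in\R$, and
\[
\lim_{t\to\infty}\,\sup_{x\geq0}|\U^c(x,t)-V(x)|=0,\qquad
\lim_{t\to-\infty}\,\sup_{x\geq0}|\U^c(x,t)-\phi^c(x+ct-\theta)|=0.
\]
\end{thm}

The second type is constructed under the additional hypothesis
\begin{equation}\label{concave}
f\in C^2([0,1]),\qquad f''\leq0 \mbox{ in } [0,1].
\end{equation}
For $m\in(0,1)$, let $\eta_m$ solve $\eta'=f(\eta)$ with $\eta(0)=m$.

\begin{thm}[{\cite[Theorem 1.2]{LLM}}]\label{thm:II}
Let \eqref{KPP} and \eqref{concave} hold. There is an entire solution $\U$ of \eqref{p} such that
\begin{equation}\label{signs}
\U_t>0,\quad \U_x>0,\quad \U_{xx}<0\qquad\mbox{for } x>0,\ t\in\R,
\end{equation}
\begin{equation}\label{limits}
\U(\infty,t)=1 \mbox{ for } t\in\R,\qquad \lim_{t\to\infty}\,\sup_{x\geq0}|\U(x,t)-V(x)|=0.
\end{equation}
Moreover, for each $m\in(0,1)$, the point $\xi_m(s)$ defined by $\U(\xi_m(s),s)=m$ satisfies, as $s\to-\infty$,
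\begin{equation}\label{past}
\left\{
\begin{array}{l}
\xi_m(s)\to\infty,\qquad \xi_m'(s)\to-\infty,\\[2pt]
\U(x+\xi_m(s),t+s)\to\eta_m(t)\quad\mbox{in } C^{2,1}_{loc}(\R\times\R).
\end{array}
\right.
\end{equation}
\end{thm}

In \cite{LLM} the two theorems are proved by unrelated methods. The solution $\U$ is obtained there from uniformly small
initial data, after a time shift and the extraction of a subsequence. The hard step is then $\U(\infty,t)=1$
(\cite[Lemma 4.5 and Proposition 4.6]{LLM}). It is proved by contradiction, using the monotonicity of
$\U_x(0,t)/\U(\infty,t)^{1+\nu}$ and heat kernel estimates for two auxiliary problems.

We instead solve \eqref{p} from time $s$ with initial value $w(\cdot,s)$, where $w$ is a supersolution that is monotone in $x$ and $t$,
and we let $s\to-\infty$. The limit inherits the monotonicity. Its value at $x=\infty$ solves $\eta'=f(\eta)$,
and hence equals $1$ as soon as it stays away from $0$. Each theorem is thereby reduced to one lower bound.
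For Theorem \ref{thm:I} we take $w=\phi^c(x+ct)$. For Theorem \ref{thm:II} we take $w=\min\{1,xe^{rt}\}$, and one comparison gives
\begin{equation}\label{key}
xe^{rt}-K\Big(x^2+\frac2r\Big)e^{2rt}\ \leq\ \U(x,t)\ \leq\ \min\{1,xe^{rt}\}
\end{equation}
for some $K>0$. As $t\to-\infty$, the maximum in $x$ of the left-hand side tends to $1/(4K)$. This replaces the whole of the hard step.

Several ingredients are borrowed. Limits of Cauchy problems started in the distant past are the standard tool in \cite{HN1,HN2}.
The supersolution $\min\{1,v\}$, with $v$ a solution of the linearized equation, is used in \cite{Z}, and the limit of the solutions
issued from it appears in \cite{GWZ}. Both papers treat the whole space. The subsolutions of \cite{Z} require $|v_x|\leq\sqrt r\,v$,
which fails for $v=xe^{rt}$ near the boundary. Subtracting a higher order term from $v$ is also a classical device. For $f(u)=u-u^2$
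the left-hand side of \eqref{key} is the analogue of a second moment bound in McKean's representation \cite{McK},
which is developed for half-spaces in \cite{BGKM}. From \cite{LLM} we keep three ideas: lowering the wave by an exponential in $t$
(a device they relate to \cite{FM}), the maximum principle for $u_{xx}$, and the compactness argument at the level sets.
No result of \cite{LLM} is used.

Section 2 collects the preliminaries and sets up the monotone limit. Theorem \ref{thm:I} is proved in section 3 and Theorem \ref{thm:II} in section 4.

\section{Stationary Solutions, Traveling Waves and a Monotone Limit}

We first recall the two special solutions.

\medskip
(I) \textbf{The stationary solution.} The function $V$ solves $V''+f(V)=0$ with $V(0)=0$ and $V'(0)=(2\int_0^1f)^{1/2}$.
It is the only nondecreasing stationary solution $W$ of \eqref{p} with $W(\infty)=1$, since such a $W$ has the first integral
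$\frac12(W')^2=\int_W^1f$.

\medskip
(II) \textbf{The traveling waves.} For $c\geq c_0$, the pair $(\phi^c,(\phi^c)')$ is an orbit of the system $q'=p$, $p'=cp-f(q)$
that tends to $(0,0)$ as $z\to-\infty$ (cf.\ \cite{AW,KPP}). The eigenvalues $\lambda$ at $(0,0)$ are real and satisfy
$c\lambda=r+\lambda^2>r$, so both exceed $r/c$. By the principle of linearized stability for $C^1$ systems \cite[Chapter 13]{CL},
applied backward in $z$, we get $\phi^c(z)=O(e^{rz/c})$ as $z\to-\infty$. Since $\phi^c\leq1$, there is $A=A(c)>0$ with
\begin{equation}\label{tail}
\phi^c(ct)\leq Ae^{rt}\qquad\mbox{for all } t\in\R.
\end{equation}

\medskip
All solutions of \eqref{eq} below take values in $[0,1]$. We use the following textbook facts (cf.\ \cite{LSU,Li}),
in which $b(x,t)$ is any bounded coefficient.

\begin{itemize}
\item[(P1)] \emph{Solvability.} Every continuous $u_0:[0,\infty)\to[0,1]$, prescribed at a time $s$, generates a unique solution $u$ of
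\eqref{p} for $t>s$. It is continuous up to $t=s$, except at the corner $(0,s)$ when $u_0(0)\neq0$. If $u_0$ has three bounded continuous
derivatives and $u_0(0)=u_0''(0)=0$, then $u_{xx}$ is bounded and continuous on each strip $[0,\infty)\times[s,T]$.

\item[(P2)] \emph{Maximum principle.} Let $z$ be bounded above on such a strip and continuous there, except possibly at the corner.
If $z_t-z_{xx}-bz\leq0$ inside and $z\leq0$ on the parabolic boundary away from the corner, then $z\leq0$.
In particular, solutions of \eqref{eq} with ordered initial and boundary values are ordered.

\item[(P3)] \emph{Compactness.} Solutions of \eqref{eq} satisfy uniform interior $C^{2+\alpha,1+\alpha/2}$ estimates, and these hold up to
$x=0$ for solutions of \eqref{p}. Hence families of solutions are precompact in $C^{2,1}_{loc}$ away from their initial times,
and their limits are solutions.

\item[(P4)] \emph{Strong maximum principle.} Let $z\geq0$ be a continuous weak supersolution of $z_t=z_{xx}+bz$ in $(0,\infty)\times\R$.
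If $z(x_0,t_0)=0$ for some $x_0>0$, then $z\equiv0$ for $t\leq t_0$.
\end{itemize}

Both types of entire solutions come from the next lemma.

\begin{lem}\label{lem:limit}
Assume \eqref{KPP}. Let $w:[0,\infty)\times\R\to[0,1]$ be continuous and nondecreasing in $x$ and in $t$, with $w(x,-\infty)=0$ for each $x$.
Let $u^s$ be the solution of \eqref{p} for $t>s$ with $u^s(\cdot,s)=w(\cdot,s)$, and suppose that $u^s\leq w$ for every $s\in\R$.
\begin{itemize}
\item[(i)] As $s\to-\infty$, $u^s$ decreases to an entire solution $U\leq w$ of \eqref{p}.
\item[(ii)] If
\begin{equation}\label{nondeg}
\liminf_{t\to-\infty}\ \sup_{x\geq0}U(x,t)>0,
\end{equation}
then $U(\infty,t)=1$ for all $t$, $U_x>0$ and $U_t>0$ for $x>0$, and $U(\cdot,t)\to V$ uniformly on $[0,\infty)$ as $t\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $s'<s$ we have $u^{s'}(\cdot,s)\leq w(\cdot,s)=u^s(\cdot,s)$, so $u^{s'}\leq u^s$ by (P2). The limit is a solution by (P3).

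(ii) For $h>0$, the functions $u^s(x+h,t)$ and $u^{s+h}(x,t+h)$ solve \eqref{eq}, and their initial and boundary values are
at least those of $u^s$. Hence both lie above $u^s$. Letting $s\to-\infty$ gives $U_x\geq0$ and $U_t\geq0$.

As $a\to\infty$, $U(x+a,t)$ increases to $\kappa(t):=\sup_yU(y,t)$, and $\kappa'=f(\kappa)$ by (P3).
Thus $\kappa$ is nondecreasing and $\kappa(-\infty)$ is a zero of $f$. This zero is positive by \eqref{nondeg}, so it is $1$.
Therefore $U(\infty,t)=\kappa(t)\equiv1$.

Both $U_x$ and $U_t$ are nonnegative weak solutions of $z_t=z_{xx}+f'(U)z$, so (P4) applies to them. Let $x_0>0$.
If $U_x(x_0,t_0)=0$, then $U(\cdot,t_0)$ is constant, hence zero. If $U_t(x_0,t_0)=0$, then
$U(\cdot,t_0)=U(\cdot,t)\leq w(\cdot,t)$ for all $t\leq t_0$, and again $U(\cdot,t_0)\equiv0$. Both contradict $U(\infty,t_0)=1$.

Finally, by (P3), $U(\cdot,t)$ increases locally uniformly as $t\to\infty$ to a nondecreasing stationary solution.
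The latter lies above $U(\cdot,0)$, so it tends to $1$ at infinity and equals $V$ by (I). The convergence is uniform, because
for $x\geq X$ and $t\geq0$ we have $0\leq V(x)-U(x,t)\leq1-U(X,0)$, which is small for large $X$.
\end{proof}

In the next two sections we write
\[
\caL z:=z_t-z_{xx}-rz.
\]

\section{The First Type of Entire Solutions}

\begin{proof}[Proof of Theorem \ref{thm:I}]
Take $w(x,t):=\phi^c(x+ct)$. It solves \eqref{eq} and is positive at $x=0$, so $u^s\leq w$ and Lemma \ref{lem:limit}\,(i) yields $U$.
Since $f'\leq r$, the difference $d:=w-u^s\geq0$ satisfies
\[
\caL d=f(w)-f(u^s)-r(w-u^s)\leq0=\caL(Ae^{rt}).
\]
Also $d(\cdot,s)=0$, and $d(0,t)=\phi^c(ct)\leq Ae^{rt}$ by \eqref{tail}. Hence $d\leq Ae^{rt}$ by (P2). Letting $s\to-\infty$ we obtain
\begin{equation}\label{keyI}
0\leq\phi^c(x+ct)-U(x,t)\leq Ae^{rt}\qquad\mbox{for } x\geq0,\ t\in\R.
\end{equation}
This implies \eqref{nondeg}. By \eqref{keyI} and Lemma \ref{lem:limit}\,(ii), the function $\U^c(x,t):=U(x,t-\theta/c)$
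has all the required properties.
\end{proof}

\section{The Second Type of Entire Solution}

From now on \eqref{KPP} and \eqref{concave} are in force, and $u^s$ denotes the solution in Lemma \ref{lem:limit} for
\[
w:=\min\{1,v\},\qquad v(x,t):=xe^{rt}.
\]
By Taylor's formula and \eqref{KPP}, there is $K>0$ such that
\begin{equation}\label{taylor}
0\leq ru-f(u)\leq Kru^2\qquad\mbox{for } u\in[0,1].
\end{equation}

\subsection{Construction of $\U$}

\begin{prop}\label{prop:exist}
As $s\to-\infty$, $u^s$ decreases to an entire solution $\U$ of \eqref{p}. It satisfies \eqref{key} and \eqref{limits},
and $\U_t>0$, $\U_x>0$ for $x>0$.
\end{prop}

\begin{proof}
Put $d:=v-u^s$. Since $\caL v=0$, we have
\[
\caL d=ru^s-f(u^s),\qquad d(0,t)=0,\qquad d(\cdot,s)=\max\{v(\cdot,s)-1,0\}.
\]
As $\caL d\geq0$ and $d\geq-1$, (P2) gives $d\geq0$. Hence $u^s\leq w$, and Lemma \ref{lem:limit}\,(i) provides $\U\leq w$.

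For the lower bound, set
\[
z(x,t):=K\Big(x^2+\frac2r\Big)e^{2rt}\geq Kv^2 .
\]
Then $\caL z=K\big[r(x^2+\frac2r)-2\big]e^{2rt}=Krv^2$, whereas \eqref{taylor} and $0\leq u^s\leq v$ give $\caL d\leq Krv^2$.
Taking $u=1$ in \eqref{taylor} shows that $K\geq1$, so $d\leq v^2\leq z$ at $t=s$. Also $d=0<z$ at $x=0$, and
$d-z\leq v-Kv^2$ is bounded above. By (P2) we get $d\leq z$, and \eqref{key} follows on letting $s\to-\infty$.

At $x=e^{-rt}/(2K)$, the lower bound in \eqref{key} reads
\[
\U\Big(\frac{e^{-rt}}{2K},t\Big)\geq\frac1{4K}-\frac{2K}{r}\,e^{2rt}.
\]
Thus \eqref{nondeg} holds, and Lemma \ref{lem:limit}\,(ii) gives the remaining assertions.
\end{proof}

\subsection{Concavity of $\U$}

\begin{prop}\label{prop:concave}
$\U_{xx}<0$ for $x>0$, $t\in\R$.
\end{prop}

\begin{proof}
Let $u$ be any solution of \eqref{p}. Since $f\in C^2$, the function $\zeta:=u_{xx}=u_t-f(u)$ is of class $C^{2,1}$ in the interior, and
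\begin{equation}\label{zeta}
\zeta_t-\zeta_{xx}-f'(u)\zeta=f''(u)u_x^2\leq0,\qquad \zeta(0,t)=0.
\end{equation}
Fix $s$ and round off the kink of $w(\cdot,s)$ by mollification. This gives smooth concave data, with values in $[0,1]$,
that agree with $w(\cdot,s)$ away from the kink and are within any prescribed $\varepsilon>0$ of it.
For the corresponding solution $u$, the function $\zeta$ is bounded and continuous up to $t=s$ by (P1), so $\zeta\leq0$ by \eqref{zeta} and (P2).
Moreover $|u-u^s|\leq\varepsilon e^{r(t-s)}$ by (P2). Letting $\varepsilon\to0$ and then $s\to-\infty$, we see that $\U(\cdot,t)$ is concave.

If $\U_{xx}(x_0,t_0)=0$ with $x_0>0$, then \eqref{zeta} and (P4), applied to $-\U_{xx}$, make $\U(\cdot,t_0)$ affine.
This is impossible, since $\U(0,t_0)=0$ and $\U(\infty,t_0)=1$.
\end{proof}

\subsection{The level sets as $t\to-\infty$ and the proof of Theorem \ref{thm:II}}

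\begin{proof}[Proof of Theorem \ref{thm:II}]
Propositions \ref{prop:exist} and \ref{prop:concave} give \eqref{signs} and \eqref{limits}. In particular $\xi_m(s)$ is well defined,
and it is of class $C^1$ by the implicit function theorem. The upper bound in \eqref{key} gives $\xi_m(s)\geq me^{-rs}$,
which tends to $\infty$ as $s\to-\infty$.

By (P3), the functions $\U(x+\xi_m(s),t+s)$ converge in $C^{2,1}_{loc}(\R\times\R)$ along a subsequence of any sequence $s\to-\infty$.
Each limit solves \eqref{eq} and equals $m$ at $(0,0)$. It is also independent of $x$, because concavity gives
\[
0<\U_x(x,t)\leq\frac{\U(x,t)}{x}\leq\frac1x\qquad\mbox{for } x>0,\ t\in\R.
\]
So every limit is $\eta_m(t)$, and the whole family converges to it. In particular $\U_t(\xi_m(s),s)\to f(m)>0$, while
$\U_x(\xi_m(s),s)\to0$ through positive values. Therefore
\[
\xi_m'(s)=-\frac{\U_t(\xi_m(s),s)}{\U_x(\xi_m(s),s)}\to-\infty\qquad\mbox{as } s\to-\infty,
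\]
and \eqref{past} is proved.
\end{proof}

\begin{remark}
The argument gives slightly more than the two theorems state. We have $\U^c_t>0$ for $x>0$, and \eqref{keyI} provides a rate of
convergence to the wave. By \eqref{key}, $e^{-rt}\U(x,t)\to x$ locally uniformly as $t\to-\infty$.
Neither theorem asserts uniqueness, and we do not address it here.
\end{remark}

\end{document}
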